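\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\title[Global stability by energy estimates]{Compressible Navier--Stokes equation with BV initial data: global stability by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
Wang, Yu and Zhang proved that a small $BV\cap L^1$ perturbation of a constant state generates a global solution of the one-dimensional full compressible Navier--Stokes equation, which decays like $t^{-1/2}$ in the maximum norm. Their proof combines the heat kernel with BV conductivity and a pointwise description of the Green's function. We prove the same theorem without either object. The estimates come from two $L^2$ energy inequalities, one in frequency space and one for the difference of two solutions. The second controls the time derivative, and it also gives existence and uniqueness.
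\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A viscous, heat-conducting ideal gas in one space dimension is described in Lagrangian coordinates by
\begin{equation}\label{NS}
\left\{\begin{aligned}
&v_t-u_x=0,\\
&u_t+p_x=\Big(\frac{\mu u_x}{v}\Big)_x,\\
&\Big(c_v\theta+\frac{u^2}{2}\Big)_t+(pu)_x=\Big(\frac{\kappa\theta_x}{v}+\frac{\mu uu_x}{v}\Big)_x,
\end{aligned}\right.
\qquad p=\frac{K\theta}{v}.
\end{equation}
The unknowns $v,u,\theta$ are the specific volume, the velocity and the temperature, and $K,c_v,\mu,\kappa$ are arbitrary positive constants. For the solutions considered below, \eqref{NS} is equivalent to
\begin{equation}\label{NS2}
v_t=u_x,\qquad u_t+p_x=\Big(\frac{\mu u_x}{v}\Big)_x,\qquad
c_v\theta_t+pu_x-\frac{\mu u_x^2}{v}=\Big(\frac{\kappa\theta_x}{v}\Big)_x .
\end{equation}
We study the Cauchy problem on $\R$ with data satisfying
\begin{equation}\label{data}
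\|v_0-1\|_{L^1}+\|v_0\|_{BV}+\|u_0\|_{L^1}+\|u_0\|_{BV}+\|\theta_0-1\|_{L^1}+\|\theta_0\|_{BV}\le\delta ,
\end{equation}
where $\|\cdot\|_{BV}$ is the total variation.

Wang, Yu and Zhang \cite{WYZ,WYZ2} solved this problem, extending the isentropic theory of Liu and Yu \cite{LY}. They work in the class $X_T$ of triples such that $v-1\in C([0,T);L^1\cap L^\infty\cap BV)$ and such that, for $f=u$ and $f=\theta-1$, the quantity
\begin{equation}\label{class}
\|f\|_{W^{1,1}}+\|f\|_{L^\infty}+\sqrt t\,\|f_x\|_{L^\infty}+\sqrt t\,\|f_t\|_{L^1}+t\,\|f_t\|_{L^\infty}
\end{equation}
is bounded on $(0,T)$. Their local theory contains the following statement.

\begin{proposition}[Local existence and uniqueness, \cite{WYZ}; see {\cite[Propositions 1.1 and 1.2]{WYZ2}}]\label{P:local}
There are constants $t_\sharp\in(0,1)$ and $C_\sharp$ such that, if \eqref{data} holds with $\delta$ small, then \eqref{NS2} has a weak solution in $X_{t_\sharp}$. For this solution the quantities \eqref{class} and the norm of $v-1$ in $L^1\cap L^\infty\cap BV$ are at most $C_\sharp\delta$ on $(0,t_\sharp)$. Two weak solutions in this class with the same data agree for small $t$.
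\end{proposition}

To continue the solution for all time, the authors of \cite{WYZ2} expand the three eigenvalues of the linearized system, extract the singular part of its Green's function, and estimate the remainder pointwise. They then glue the result to the heat kernel with BV conductivity. This method has since been carried over to a combustion model \cite{LWY}. Chen, Ha, Hu and Nguyen \cite{CHHN} allow rougher $u_0$ and $\theta_0$ by proving a short-time smoothing estimate, after which they apply the theorem of Wang, Yu and Zhang. Danchin \cite{D} obtains global existence and decay for the barotropic system in critical Besov spaces, where the specific volume is continuous. Global existence for discontinuous data, by energy methods, goes back to Hoff \cite{H91,H92}; see also Jiang and Zlotnik \cite{JZ}.

The purpose of this paper is to show that $L^2$ estimates are enough for the decay theorem. We use three observations.

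First, the jumps of $v$ obstruct differentiation in $x$ but not in $t$. The time derivative of the solution satisfies an $L^2$ energy inequality. Since $u_t$ and $\theta_t$ are, up to lower order terms, the $x$-derivatives of the stress and of the heat flux, Sobolev's inequality then bounds both fluxes in $L^\infty$. The specific volume is recovered from a damped ordinary differential equation.

Second, the estimates use the hypothesis \eqref{data} only through the facts that the perturbation is $O(\delta)$ and its Fourier transform is $O(\delta\min\{1,|\xi|^{-1}\})$. The latter bound produces the right powers of $t$ both as $t\to0$ and as $t\to\infty$.

Third, the difference of two solutions satisfies the same linear system as the time derivative. Hence the same energy inequality gives the convergence of smooth approximations and the uniqueness of the limit.

The individual tools are classical. The use of the fluxes, of time-weighted estimates and of the damped equation for $v$ follows Hoff and Smoller \cite{HS} and Hoff \cite{H91,H92}. The Lyapunov function in frequency space is that of Umeda, Kawashima and Shizuta \cite{UKS}, and the treatment of low frequencies is the one used by Kawashima \cite{K87} for smooth solutions. Hoff's estimates were combined with low frequency decay by Hu and Wu \cite{HW}, for barotropic flow in three dimensions. Our contribution is an arrangement of these tools that closes for the data \eqref{data} and yields the main theorem of \cite{WYZ2}.

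\begin{theorem}[Main Theorem: Large Time Behavior]\label{T:main}
There are positive constants $\delta_0$ and $C$, depending only on $K,c_v,\mu,\kappa$, with the following property. If \eqref{data} holds with $\delta\le\delta_0$, then the solution of Proposition \ref{P:local} extends to a global weak solution. The extension belongs to $X_T$ for every $T<\infty$, and
\begin{equation}\label{decay}
\sqrt{1+t}\,\|(v-1,u,\theta-1)(\cdot,t)\|_{L^\infty}+\sqrt t\,\|(u_x,\theta_x)(\cdot,t)\|_{L^\infty}\le C\delta\qquad\text{for all }t>0 .
\end{equation}
\end{theorem}

\begin{remark}
The global solution and the estimate \eqref{decay} are obtained without Proposition \ref{P:local}, from the classical local existence theorem for $H^2$ data. Proposition \ref{P:local} appears only in Section \ref{S:BV}, where we identify the two solutions and propagate the class $X_T$. We do not need the relation $\mu c_v<\kappa$ under which the high frequency expansions in \cite{WYZ2} are made. On the other hand, the Green's function method also gives a bound in $L^1\cap BV$ that is uniform in time. That bound is not part of Theorem \ref{T:main}, and we do not reprove it.
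\end{remark}

Section \ref{S:pre} introduces the class of solutions and proves the comparison estimate. Section \ref{S:lin} treats the linearized system. In Section \ref{S:global} we close the a priori estimate, construct the solution and prove Theorem \ref{T:main}.

\section{Preliminary}\label{S:pre}

We write $\|\cdot\|_p$ for the norm of $L^p(\R)$ and $\|\cdot\|$ for $\|\cdot\|_2$. Positive constants $c,C$, and the constants implied by $\lesssim$, depend only on $K,c_v,\mu,\kappa$ unless stated otherwise. We often use Sobolev's inequality $\|f\|_\infty^2\le\|f\|\,\|f_x\|$.

\subsection{Weak solutions}
Put
\[
a=v-1,\quad \phi=\theta-1,\quad U=(a,u,\phi),\quad G=(u_x,\phi_x),\quad
\sigma=\frac{\mu u_x}{v}-p+K,\quad q=\frac{\kappa\theta_x}{v}.
\]
Then \eqref{NS2} reads
\begin{gather}
a_t=u_x,\qquad u_t=\sigma_x,\qquad c_v\phi_t=q_x+(\sigma-K)u_x,\label{sys}\\
v\sigma=\mu u_x+Ka-K\phi,\qquad vq=\kappa\phi_x.\label{flux}
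\end{gather}
In particular $a$ solves the ordinary differential equation
\begin{equation}\label{ode}
\mu a_t+Ka=(1+a)\sigma+K\phi .
\end{equation}
We measure the size of $U$ at time $t$ by
\[
\cN(t)=(1+t)^{1/2}\|U\|_\infty+t^{1/2}\|G\|_\infty+(1+t)^{1/4}\|U\|+t^{1/4}\|G\|+t^{3/4}\|U_t\| .
\]

\begin{definition}
Suppose that, on bounded time intervals, $U$ is bounded, $v$ has a positive lower bound and $G$ is square integrable in $(x,t)$. We call $U$ a weak solution on $[0,T)$ with data $U_0=(a_0,u_0,\phi_0)$ if, for every $\zeta\in C^1_c(\R\times[0,T))$,
\begin{gather*}
\iint(a\zeta_t-u\zeta_x)=-\int a_0\zeta(\cdot,0),\qquad
\iint(u\zeta_t-\sigma\zeta_x)=-\int u_0\zeta(\cdot,0),\\
\iint\big(c_v\phi\zeta_t-q\zeta_x+(\sigma-K)u_x\zeta\big)=-c_v\int\phi_0\zeta(\cdot,0).
\end{gather*}
For $0<\beta\le\frac12$, a weak solution is called $\beta$-small if $\cN(t)\le\beta$ for almost every $t\in(0,T)$.
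\end{definition}

A $\beta$-small solution satisfies $\frac12\le v\le\frac32$ and $|\sigma|+|q|\lesssim|U|+|G|$. It also satisfies
\begin{equation}\label{small}
\|(a,u_x,\sigma,q)\|_\infty\lesssim\beta t^{-1/2},\qquad
\|u_x\|=\|a_t\|\le\beta t^{-3/4},\qquad
\|U(t)-U_0\|\le4\beta t^{1/4},
\end{equation}
where the last bound comes from integrating $\|U_t\|$. By \eqref{sys}, $\sigma$ and $q$ lie in $H^1$ for almost every $t$. So the equations hold almost everywhere, and the product rule gives \eqref{NS}.

We take the following classical result as the starting point of the construction.

\begin{lemma}[{Local $H^2$ solutions, \cite[Chapter II]{K83}}]\label{L:H2}
Let $U_0\in H^2(\R)$ and $\|U_0\|_\infty\le\frac12$. There is $T>0$, depending only on an upper bound for $\|U_0\|_{H^2}$, such that \eqref{NS2} has a unique solution with $v$ and $\theta$ bounded away from zero, $U\in C([0,T];H^2)$ and $u,\phi\in L^2(0,T;H^3)$.
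\end{lemma}

We call such a solution an $H^2$ solution. By \eqref{sys} it has $U_t\in C([0,T];L^2)$ and $G_t\in L^2(0,T;L^2)$. In particular $\cN$ is continuous on $[0,T]$.

\subsection{Comparison estimates}
Let $U$ and $\tilde U$ be two solutions. Set $Z=(\alpha,w,\psi)=U-\tilde U$, $S=\sigma-\tilde\sigma$ and $Q=q-\tilde q$. Subtracting the equations \eqref{sys} and \eqref{flux} gives
\begin{equation}\label{lin}
\begin{gathered}
\alpha_t=w_x,\qquad w_t=S_x,\qquad c_v\psi_t=Q_x+Su_x+(\tilde\sigma-K)w_x,\\
vS=\mu w_x-K\psi+(K-\tilde\sigma)\alpha,\qquad vQ=\kappa\psi_x-\tilde q\alpha .
\end{gathered}
\end{equation}
Differentiating in $t$ instead, we find that $Z=U_t$, $S=\sigma_t$, $Q=q_t$ solve the same system with $\tilde U=U$. We write
\[
\cE(Z)=\int(K\alpha^2+w^2+c_v\psi^2)\,dx .
\]

\begin{lemma}\label{L:comp}
There is $\beta_0\in(0,\frac12]$ with the following property. Let $U$ and $\tilde U$ be $\beta_0$-small solutions. Let $Z=U-\tilde U$, or let $Z=U_t$ and assume $G_t\in L^2_{\rm loc}((0,T);L^2)$. Then
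\begin{equation}\label{comp}
\frac{d}{dt}\cE(Z)+c\,\|(w_x,\psi_x)\|^2\le\frac1{4t}\,\cE(Z).
\end{equation}
\end{lemma}

\begin{proof}
In both cases, locally in $t>0$, we have $\alpha,\alpha_t\in L^2(L^2)$, $w,\psi\in L^2(H^1)$ and $w_t,\psi_t\in L^2(H^{-1})$. We may therefore test \eqref{lin} with $\omega(K\alpha,w,\psi)$, where $\omega(x)$ is any bounded Lipschitz weight. Substituting the formulas for $S$ and $Q$ in $Sw_x+Q\psi_x$ gives
\begin{equation}\label{id}
\frac12\frac{d}{dt}\int\omega\,(K\alpha^2+w^2+c_v\psi^2)+\int\omega\,\frac{\mu w_x^2+\kappa\psi_x^2}{v}
=\int\omega R-\int\omega_x\,(Sw+Q\psi),
\end{equation}
where
\[
R=\frac{Ka}{v}(\alpha-\psi)w_x+\frac{\alpha}{v}(\tilde\sigma w_x+\tilde q\psi_x)+(Su_x+\tilde\sigma w_x)\psi .
\]
Take $\omega=1$; other weights are needed only in Section \ref{S:BV}. By \eqref{small} we have $|S|\lesssim|w_x|+(1+\beta_0t^{-1/2})|Z|$, and hence
\[
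|R|\lesssim\beta_0t^{-1/2}|Z|\,(|w_x|+|\psi_x|)+\beta_0^2t^{-1}|Z|^2+|u_x|\,|\psi|\,|Z| .
\]
For the last term, \eqref{small} and the inequalities of Sobolev and Young give
\[
\int|u_x|\,|\psi|\,|Z|\le\|u_x\|\,\|\psi\|_\infty\|Z\|\le\beta_0t^{-3/4}\|\psi_x\|^{1/2}\|Z\|^{3/2}
\le\beta_0\big(\|\psi_x\|^2+t^{-1}\|Z\|^2\big).
\]
Thus $\int|R|\lesssim\beta_0\big(\|(w_x,\psi_x)\|^2+t^{-1}\cE(Z)\big)$, and \eqref{comp} follows if $\beta_0$ is small.
\end{proof}

The coefficient $1/(4t)$ is not integrable at $t=0$. As in Nagumo's uniqueness criterion, this is compensated by the rate at which the data are attained.

\begin{corollary}\label{C:stab}
Any two $\beta_0$-small solutions satisfy, for $0<s\le t$,
\begin{equation}\label{stab}
\|U(t)-\tilde U(t)\|^2+\int_s^t\|G-\tilde G\|^2\,d\tau\lesssim\Big(\frac ts\Big)^{1/4}\big(\|U_0-\tilde U_0\|^2+\sqrt s\,\big).
\end{equation}
In particular they coincide if $U_0=\tilde U_0$.
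\end{corollary}

\begin{proof}
Multiply \eqref{comp} by $t^{-1/4}$, integrate from $s$, and bound $\|Z(s)\|$ by the last inequality in \eqref{small}. This gives \eqref{stab}. If $U_0=\tilde U_0$, let $s\to0$.
\end{proof}

\section{Linearized system}\label{S:lin}

We pass to the conserved variables $V=(a,u,h)$, where $h=\phi+u^2/(2c_v)$. By \eqref{sys}, $c_vh_t=(q+(\sigma-K)u)_x$. By \eqref{flux}, $\sigma=\mu u_x+Ka-K\phi-a\sigma$ and $q=\kappa\phi_x-aq$. Therefore
\begin{equation}\label{cons}
a_t=u_x,\qquad u_t=(\mu u_x+Ka-Kh+N_1)_x,\qquad c_vh_t=(\kappa h_x-Ku+N_2)_x,
\end{equation}
with
\begin{equation}\label{N}
N_1=\frac{K}{2c_v}u^2-a\sigma,\qquad N_2=\sigma u-aq-\frac{\kappa}{c_v}uu_x .
\end{equation}
In this section \eqref{cons} is regarded as a linear system with a given source $N=(N_1,N_2)$. A hat denotes the unitary Fourier transform in $x$, and $\rho=\xi^2/(1+\xi^2)$.

\subsection{Energy inequality in frequency space}
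The following lemma, in the manner of \cite{UKS}, replaces the analysis of the eigenvalues.

\begin{lemma}\label{L:lyap}
For each $\xi\in\R$ there is a Hermitian form $\cH$ in $\hat V$, with $c|\hat V|^2\le\cH\le C|\hat V|^2$, such that every solution of the Fourier transform of \eqref{cons} satisfies
\begin{equation}\label{lyap}
\frac{d}{dt}\cH+c\rho\,\cH+c\,\xi^2|(\hat u,\hat h)|^2\le C|\hat N|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\cH_0=K|\hat a|^2+|\hat u|^2+c_v|\hat h|^2$. The first order terms cancel in its derivative, so Young's inequality gives
\[
\frac{d}{dt}\cH_0+\mu\xi^2|\hat u|^2+\kappa\xi^2|\hat h|^2\le C|\hat N|^2 .
\]
The cross term $Y=\re(i\xi\hat a\,\overline{\hat u})$ satisfies
\[
\frac{d}{dt}Y=K\xi^2|\hat a|^2-\xi^2|\hat u|^2+\xi^2\re\Big(\overline{\hat a}\,\big(i\mu\xi\hat u-K\hat h+\hat N_1\big)\Big).
\]
Since $\rho\le\min\{1,\xi^2\}$, it follows that
\[
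-\frac{d}{dt}\frac{Y}{1+\xi^2}+\frac K2\rho|\hat a|^2\le C\xi^2|(\hat u,\hat h)|^2+C|\hat N|^2 .
\]
Also $|Y|/(1+\xi^2)\le|\hat a|\,|\hat u|$. So we can take $\cH=\cH_0-\varepsilon Y/(1+\xi^2)$ with a small constant $\varepsilon>0$.
\end{proof}

\subsection{Decay estimates}

\begin{lemma}\label{L:decay}
Let $V\in C([0,T];H^2)\cap C^1([0,T];L^2)$ solve \eqref{cons}. Assume that, for some $\gamma>0$,
\[
\|V_0\|_1+\|V_0\|_{BV}\le\gamma,\qquad \|N\|_1\le\gamma t^{-1/2},\qquad \|N\|\le\gamma t^{-1/4}(1+t)^{-1/2}.
\]
Then, for $0<t\le T$,
\begin{equation}\label{lindecay}
\|V\|\lesssim\gamma(1+t)^{-1/4},\qquad
\int_{|\xi|\le1}|\hat V|\,d\xi\lesssim\gamma t^{-1/2},\qquad
\int_0^t(1+s)\|(u_x,h_x)\|^2\,ds\lesssim\gamma^2\sqrt t .
\end{equation}
\end{lemma}

\begin{proof}
The hypothesis on $V_0$ gives $|\hat V_0|\lesssim\gamma\min\{1,|\xi|^{-1}\}$.

\smallskip
\noindent$\bullet$ (Step 1: $|\xi|\le1$) By \eqref{lyap} with $N=0$, the solution operator at frequency $\xi$ has norm at most $Ce^{-c\xi^2t}$. Duhamel's formula gives
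\[
|\hat V(\xi,t)|\lesssim\gamma e^{-c\xi^2t}+\int_0^t|\xi|e^{-c\xi^2(t-s)}|\hat N(\xi,s)|\,ds .
\]
For $t\le1$ the right side is $O(\gamma)$. The norms of $\xi e^{-c\xi^2\tau}$ in $L^1_\xi$ and $L^2_\xi$ are $C\tau^{-1}$ and $C\tau^{-3/4}$. Hence, for all $t>0$,
\begin{align*}
\|\hat V\|_{L^2(|\xi|\le1)}&\lesssim\gamma t^{-1/4}+\int_0^t(t-s)^{-3/4}\|N\|_1\,ds\lesssim\gamma t^{-1/4},\\
\|\hat V\|_{L^1(|\xi|\le1)}&\lesssim\gamma t^{-1/2}+\int_0^{t/2}(t-s)^{-1}\|N\|_1\,ds+\int_{t/2}^t(t-s)^{-3/4}\|N\|\,ds\lesssim\gamma t^{-1/2}.
\end{align*}

\noindent$\bullet$ (Step 2: $|\xi|\ge1$) Here $\rho\ge\frac12$, so \eqref{lyap} gives
\[
\|\hat V\|_{L^2(|\xi|\ge1)}^2\lesssim e^{-ct}\gamma^2+\int_0^te^{-c(t-s)}\|N\|^2\,ds\lesssim\gamma^2(1+t)^{-1/2}.
\]
This completes the proof of the first two estimates.

\smallskip
\noindent$\bullet$ (Step 3: dissipation) Put $B(\xi)=|\hat V_0|^2+\int_0^t|\hat N|^2ds$. By \eqref{lyap}, both $\sup_{s\le t}|\hat V|^2$ and $\int_0^t\xi^2|(\hat u,\hat h)|^2ds$ are at most $CB$. We use the first bound if $\xi^2t\le1$ and the second otherwise, and obtain
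\[
\int_0^t\|(u_x,h_x)\|^2ds\lesssim\int\min\{1,\xi^2t\}B(\xi)\,d\xi
\lesssim\gamma^2\int\min\{\xi^{-2},t\}\,d\xi+\int_0^t\|N\|^2ds\lesssim\gamma^2\sqrt t .
\]
Finally, multiply \eqref{lyap} by the time variable and integrate in time and frequency. This gives
\[
\int_0^ts\,\|(u_x,h_x)\|^2ds\lesssim\int_0^t\big(\|V\|^2+s\|N\|^2\big)\,ds\lesssim\gamma^2\sqrt t .\qedhere
\]
\end{proof}

\section{Global well-posedness}\label{S:global}

\subsection{A priori estimates}
In this subsection $U$ is an $H^2$ solution on $[0,T]$ whose data satisfy \eqref{data}. We assume that $U$ is $\beta$-small for some $\beta\le\beta_0$, and we put $\gamma=\delta+\beta^2$. The next two lemmas show that $\cN\lesssim\gamma$, with a constant that does not depend on $T$ or on the $H^2$ norm of the data.

Since $|u|\le1$, the quantities $|V|$ and $|U|$ are comparable, and so are $|(u_x,h_x)|$ and $|G|$. Also $\|V_0\|_1+\|V_0\|_{BV}\lesssim\delta$. By \eqref{N} we have $|N|\lesssim|U|(|U|+|G|)$, so that
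\[
\|N\|_1\lesssim\beta^2t^{-1/2},\qquad\|N\|\lesssim\beta^2t^{-1/4}(1+t)^{-1/2}.
\]
Thus \eqref{lindecay} holds. In particular
\begin{equation}\label{zero}
\|U\|\lesssim\gamma(1+t)^{-1/4},\qquad\int_0^t\big(\|U\|^2+(1+s)\|G\|^2\big)\,ds\lesssim\gamma^2\sqrt t .
\end{equation}

\begin{lemma}[$\|U_t\|$, $\|G\|$]\label{L:L2}
For $0<t\le T$,
\begin{equation}\label{first}
t^2\|U_t\|^2+\int_0^ts^2\|G_t\|^2\,ds\lesssim\gamma^2\sqrt t,\qquad\|G\|\lesssim\gamma t^{-1/4}(1+t)^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Testing the last two equations in \eqref{sys} with $u_t$ and $\phi_t$ gives
\begin{equation}\label{test}
\|u_t\|^2+c_v\|\phi_t\|^2=-\int(\sigma u_{xt}+q\phi_{xt})+\int(\sigma-K)u_x\phi_t .
\end{equation}
Since $a_t=u_x$ and $\|\sigma\|_\infty\lesssim t^{-1/2}$, we deduce
\[
\|U_t\|^2\lesssim(\|U\|+\|G\|)\,\|G_t\|+(1+t^{-1})\|G\|^2 .
\]
Lemma \ref{L:comp} with $Z=U_t$ now yields
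\[
\frac{d}{dt}\big(t^2\cE(U_t)\big)+ct^2\|G_t\|^2\le Ct\|U_t\|^2\le\frac c2t^2\|G_t\|^2+C\big(\|U\|^2+(1+t)\|G\|^2\big).
\]
Integrating and using \eqref{zero}, we obtain the first estimate. The second follows by integrating
\[
\frac{d}{dt}\big(t\sqrt{1+t}\,\|G\|^2\big)\lesssim(1+t)\|G\|^2+t^2\|G_t\|^2 .\qedhere
\]
\end{proof}

\begin{lemma}[$\|U\|_\infty$, $\|G\|_\infty$]\label{L:sup}
For $0<t\le T$ we have $\|U\|_\infty\lesssim\gamma(1+t)^{-1/2}$ and $\|G\|_\infty\lesssim\gamma t^{-1/2}$.
\end{lemma}

\begin{proof}
$\bullet$ (Step 1: the fluxes) By \eqref{zero} and \eqref{first}, $\|(\sigma,q)\|\lesssim\gamma t^{-1/4}$. By \eqref{sys},
\[
\|(\sigma_x,q_x)\|\lesssim\|U_t\|+\|\sigma\|_\infty\|G\|\lesssim\gamma t^{-3/4}.
\]
Sobolev's inequality gives $\|(\sigma,q)\|_\infty\lesssim\gamma t^{-1/2}$.

\smallskip
\noindent$\bullet$ (Step 2: $u$ and $\phi$) For $t\ge1$ we use Fourier inversion, with the Cauchy--Schwarz inequality on $|\xi|\ge1$. By \eqref{lindecay} and \eqref{first},
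\[
\|(u,\phi)\|_\infty\lesssim\|(u,h)\|_\infty\lesssim\int_{|\xi|\le1}|\hat V|\,d\xi+\|G\|\lesssim\gamma t^{-1/2}.
\]
For $t\le1$, let $f=u$ or $f=\phi$, and let $J=[x,x+\sqrt t\,]$. Since $\|f(t)-f_0\|\le\int_0^t\|U_t\|\,ds\lesssim\gamma t^{1/4}$, we have
\[
|f(x,t)|\le\frac1{|J|}\int_J|f|+\int_J|f_x|\le\|f_0\|_\infty+t^{-1/4}\|f(t)-f_0\|+t^{1/4}\|f_x\|\lesssim\gamma .
\]

\noindent$\bullet$ (Step 3: $a$ and $G$) The right side of \eqref{ode} is now $O(\gamma t^{-1/2})$, so
\[
\|a\|_\infty\lesssim e^{-Kt/\mu}\delta+\gamma\int_0^te^{-K(t-s)/\mu}s^{-1/2}\,ds\lesssim\gamma(1+t)^{-1/2}.
\]
Finally, \eqref{flux} gives $|G|\lesssim|\sigma|+|q|+|U|\lesssim\gamma t^{-1/2}$.
\end{proof}

Combining \eqref{zero} with the two lemmas, we obtain a constant $C_1$ such that
\begin{equation}\label{boot}
\cN\le\beta\le\beta_0\ \text{ on }[0,T]\quad\Longrightarrow\quad\cN\le C_1(\delta+\beta^2)\ \text{ on }[0,T].
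\end{equation}
We take $C_1\ge2$, so that $\cN(0)=\|U_0\|_\infty+\|U_0\|\le C_1\delta$.

\subsection{Global existence, uniqueness and large time behavior}

\begin{theorem}\label{T:global}
If \eqref{data} holds with $\delta$ small, then \eqref{NS2} has a global weak solution with $\cN\lesssim\delta$ and $G_t\in L^2_{\rm loc}((0,\infty);L^2)$. This solution satisfies \eqref{decay}. It coincides with every $\beta_0$-small solution having the same data, as long as the latter is defined.
\end{theorem}

\begin{proof}
Let $\beta=4C_1\delta$. Take $\delta$ so small that $\beta\le\beta_0$ and $C_1\beta\le\frac14$. Then $C_1(\delta+\beta^2)\le\beta/2$.

\smallskip
\noindent$\bullet$ (Step 1: $H^2$ data) Suppose in addition that $U_0\in H^2$, and let $[0,T^*)$ be the maximal interval of existence of the $H^2$ solution. By \eqref{boot} and the continuity of $\cN$, we have $\cN\le\beta$ on $[0,T^*)$.

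Assume that $T^*<\infty$, and let $I=(T^*/2,T^*)$. In the rest of this step constants may depend on $T^*$. The a priori estimates give $\sigma,q\in L^\infty(I;H^1)$ and $\sigma_{xx}=u_{xt}\in L^2(I;L^2)$. Since $H^1$ and $H^2$ are algebras, \eqref{flux} gives $\|\phi\|_{H^2}\lesssim1+\|a\|_{H^1}$, and then \eqref{ode} gives
\[
\|a_t\|_{H^2}\lesssim(1+\|\sigma\|_{H^2})(1+\|a\|_{H^2}).
\]
By Gronwall's inequality $a$ is bounded in $H^2$ on $I$. By \eqref{flux}, so are $\phi$ and $u$. Lemma \ref{L:H2} then continues the solution beyond $T^*$, a contradiction. Hence $T^*=\infty$.

\smallskip
\noindent$\bullet$ (Step 2: BV data) Let $U_0^n$ be standard mollifications of $U_0$. They lie in $H^2$, satisfy \eqref{data}, and converge to $U_0$ in $L^2$. Let $U^n$ be the global $\beta$-small solutions from Step 1. Fix $0<s<T$. Using \eqref{stab} on $[s,T]$, and \eqref{small} together with $\|G^n\|\le\beta t^{-1/4}$ on $[0,s]$, we get
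\[
\limsup_{n,m\to\infty}\Big(\sup_{t\le T}\|U^n-U^m\|^2+\int_0^T\|G^n-G^m\|^2\,dt\Big)\lesssim(Ts)^{1/4}.
\]
As $s$ is arbitrary, $U^n$ converges to some $U$ in $C([0,T];L^2)$ and $G^n\to G$ in $L^2(0,T;L^2)$, for every $T$. Because $\frac12\le v^n\le\frac32$, the fluxes $\sigma^n,q^n$ converge in $L^2(0,T;L^2)$, and $\sigma^nu^n_x$ converges in $L^1(0,T;L^1)$. So $U$ is a weak solution with data $U_0$.

The bounds for $U^n(t)$ and $G^n(t)$ pass to the limit at every $t>0$ by weak lower semicontinuity. This proves \eqref{decay}. The bounds for $U^n_t$ and $G^n_t$ in \eqref{first} pass to the limit by weak compactness. Thus $\cN\lesssim\delta$ and $G_t\in L^2_{\rm loc}((0,\infty);L^2)$. If $\delta$ is small, $U$ is $\beta_0$-small, and Corollary \ref{C:stab} gives the last assertion.
\end{proof}

\subsection{Propagation of the BV regularity}\label{S:BV}
The local solution of Proposition \ref{P:local} satisfies $\cN\lesssim\delta$ on $(0,t_\sharp)$. This follows from the bounds stated there, the equation $v_t=u_x$ and the inequality $\|f\|^2\le\|f\|_1\|f\|_\infty$. For small $\delta$ it is therefore $\beta_0$-small, and it coincides on $[0,t_\sharp)$ with the solution $U$ of Theorem \ref{T:global}. It remains only to check that $U$ does not leave the class $X_T$.

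We use the standard interior bound for scalar parabolic equations \cite[Chapter III, Theorem 8.1]{LSU}, applied on unit intervals. It states the following. Let $z\in C([t_0,T];L^2)\cap L^2(t_0,T;H^1)$ solve
\begin{equation}\label{scalar}
z_t-(bz_x)_x=f_x+g\quad\text{on }\R\times(t_0,T),
\end{equation}
where $b$ is measurable and lies between two positive constants, $f\in L^4_{x,t}$ and $g\in L^2_{x,t}$. Then $z$ is bounded on $\R\times(t_1,T)$ for every $t_1>t_0$.

\begin{lemma}\label{L:class}
The solution $U$ belongs to $X_T$ for every $T<\infty$.
\end{lemma}

\begin{proof}
Fix $0<t_0<t_1<t_\sharp<T$. Since $U\in X_{t_\sharp}$, it is enough to consider $[t_1,T]$. Constants in this proof may depend on $t_0,t_1,T$. On $\R\times[t_0,T]$ the functions $U,G,\sigma,q$ are bounded.

\smallskip
\noindent$\bullet$ (Step 1: $U,G,U_t\in L^\infty(t_1,T;L^1)$) For $y\in\R$, let $\omega(x)=e^{-|x-y|}$ and $\|f\|_\omega^2=\int\omega|f|^2dx$. Let $\cE_\omega$ be the energy $\cE$ with weight $\omega$. We have
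\begin{equation}\label{amalgam}
\|f\|_1\le\int\|f\|_\omega\,dy\lesssim\|f\|_1+\|f\|_{BV}.
\end{equation}
The first inequality follows by integrating $\int\omega|f|\,dx\le\sqrt2\,\|f\|_\omega$ in $y$. The second follows from
\[
\|f\|_\omega\lesssim\sum_{j\in\mathbb Z}e^{-|j-y|/2}\|f\|_{L^\infty(j,j+1)},\qquad
\sum_{j\in\mathbb Z}\|f\|_{L^\infty(j,j+1)}\le\|f\|_1+\|f\|_{BV}.
\]

Let $Z=U$ (that is, $\tilde U=0$) or $Z=U_t$. On $[t_0,T]$ we have $|R|+|Sw+Q\psi|\lesssim|Z|(|w_x|+|\psi_x|+|Z|)$. Since $|\omega_x|\le\omega$, the identity \eqref{id} gives
\begin{equation}\label{wt}
\frac{d}{dt}\cE_\omega(Z)+c\,\|(w_x,\psi_x)\|_\omega^2\le C\,\cE_\omega(Z).
\end{equation}
Put $M=\|U(t_0)\|_\omega$ and $m(t)=\|U\|_\omega+\|G\|_\omega$. With $Z=U$, Gronwall's inequality gives $\|U\|_\omega\lesssim M$ and $\int_{t_0}^Tm^2dt\lesssim M^2$.

Inserting the weight $\omega$ in \eqref{test} adds the term $-\int\omega_x(\sigma u_t+q\phi_t)$ to its right side. Hence $\|U_t\|_\omega^2\lesssim m\|G_t\|_\omega+m^2$. With $\tau=t-t_0$ and $Z=U_t$ in \eqref{wt}, we obtain as in Lemma \ref{L:L2}
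\[
\frac{d}{dt}\big(\tau^2\cE_\omega(U_t)\big)+c\tau^2\|G_t\|_\omega^2\le Cm^2,\qquad
\frac{d}{dt}\big(\tau\|G\|_\omega^2\big)\le2m^2+\tau^2\|G_t\|_\omega^2 .
\]
Therefore $\|(U,G,U_t)\|_\omega\lesssim M$ on $[t_1,T]$, uniformly in $y$. Since $U(t_0)\in L^1\cap BV$, integration in $y$ and \eqref{amalgam} prove the claim.

\smallskip
\noindent$\bullet$ (Step 2: $u_t$ and $\phi_t$ are bounded) By \eqref{lin} with $Z=U_t$, both functions solve equations of the form \eqref{scalar}, with
\begin{align*}
z&=u_t:&b&=\frac\mu v,&f&=\frac{(K-\sigma)u_x-K\phi_t}{v},&g&=0,\\
z&=\phi_t:&b&=\frac\kappa{c_vv},&f&=-\frac{qu_x}{c_vv},&g&=\frac{\sigma_tu_x+(\sigma-K)u_{xt}}{c_v}.
\end{align*}
On $\R\times(t_0,T)$ we have $u_x\in L^2\cap L^\infty$ and $\sigma_t,u_{xt}\in L^2$. Moreover $\phi_t\in L^4$, because $\|\phi_t\|_4^4\le\|\phi_t\|^3\|\phi_{xt}\|$. So $u_t$ and $\phi_t$ are bounded on $\R\times(t_1,T)$.

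\smallskip
\noindent$\bullet$ (Step 3: the specific volume) By Step 1 and $\sigma_x=u_t$, both $\sigma$ and $\phi$ lie in $L^\infty(t_1,T;W^{1,1})$. Thus \eqref{ode} is a linear differential equation with bounded coefficients in the Banach algebra $L^1\cap L^\infty\cap BV$, and $a(t_1)$ belongs to this algebra. Its solution in the algebra also solves \eqref{ode} for almost every fixed $x$, so it equals $a$. Hence $a$ is Lipschitz continuous on $[t_1,T]$ with values in $L^1\cap L^\infty\cap BV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The solution of Theorem \ref{T:global} is global and satisfies \eqref{decay}. We saw at the start of this subsection that it extends the solution of Proposition \ref{P:local}. By Lemma \ref{L:class} it belongs to every $X_T$.
\end{proof}

\begin{remark}
The extension is unique in $X_T$. Another weak solution $\tilde U\in X_T$ with the same data agrees with $U$ for small $t$ by Proposition \ref{P:local}. From then on $\tilde\sigma$ and $\tilde q$ are bounded. The identity \eqref{id} does not require smallness, and with $\omega=1$ it gives $\frac{d}{dt}\cE(U-\tilde U)\le C\cE(U-\tilde U)$ for a constant $C$ depending on $\tilde U$. Hence $\tilde U=U$.
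\end{remark}

\begin{thebibliography}{99}

\bibitem{CHHN} K. Chen, L. K. Ha, R. Hu and Q.-H. Nguyen, \emph{Global well-posedness of the 1d compressible Navier--Stokes system with rough data}, arXiv:2209.03938.

\bibitem{D} R. Danchin, \emph{The one-dimensional compressible Navier--Stokes equations in critical regularity spaces}, arXiv:2603.15211.

\bibitem{H91} D. Hoff, \emph{Discontinuous solutions of the Navier--Stokes equations for compressible flow}, Arch. Ration. Mech. Anal. 114 (1991), 15--46.

\bibitem{H92} D. Hoff, \emph{Global well-posedness of the Cauchy problem for the Navier--Stokes equations of nonisentropic flow with discontinuous initial data}, J. Differential Equations 95 (1992), 33--74.

\bibitem{HS} D. Hoff and J. Smoller, \emph{Solutions in the large for certain nonlinear parabolic systems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985), 213--235.

\bibitem{HW} X. Hu and G. Wu, \emph{Optimal rates of decay for solutions to the isentropic compressible Navier--Stokes equations with discontinuous initial data}, J. Lond. Math. Soc. 103 (2021), 817--845.

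\bibitem{JZ} S. Jiang and A. Zlotnik, \emph{Global well-posedness of the Cauchy problem for the equations of a one-dimensional viscous heat-conducting gas with Lebesgue initial data}, Proc. Roy. Soc. Edinburgh Sect. A 134 (2004), 939--960.

\bibitem{K83} S. Kawashima, \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}, doctoral thesis, Kyoto University, 1983.

\bibitem{K87} S. Kawashima, \emph{Large-time behaviour of solutions to hyperbolic-parabolic systems of conservation laws and applications}, Proc. Roy. Soc. Edinburgh Sect. A 106 (1987), 169--194.

\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Transl. Math. Monogr. 23, Amer. Math. Soc., Providence, 1968.

\bibitem{LWY} S. Li, H. Wang and J. Yang, \emph{Global well-posedness for one-dimensional compressible Navier--Stokes system in dynamic combustion with small $BV\cap L^1$ initial data}, arXiv:2602.08867.

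\bibitem{LY} T.-P. Liu and S.-H. Yu, \emph{Navier--Stokes equations in gas dynamics: Green's function, singularity, and well-posedness}, Comm. Pure Appl. Math. 75 (2022), 223--348.

\bibitem{UKS} T. Umeda, S. Kawashima and Y. Shizuta, \emph{On the decay of solutions to the linearized equations of electro-magneto-fluid dynamics}, Japan J. Appl. Math. 1 (1984), 435--457.

\bibitem{WYZ} H. Wang, S.-H. Yu and X. Zhang, \emph{Global well-posedness of compressible Navier--Stokes equation with $BV\cap L^1$ initial data}, Arch. Ration. Mech. Anal. 245 (2022), 375--477.

\bibitem{WYZ2} H. Wang, S.-H. Yu and X. Zhang, \emph{Compressible Navier--Stokes equation with BV initial data. Part II. Global stability}, arXiv:2111.10051.

\end{thebibliography}

\end{document}
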